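\documentclass[prd,twocolumn,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\msb}{\overline{\rm MS}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Scheme-Independent Fifth-Order Relation between $\gamma_m$ and $\beta'$
at the Infrared Zero of an SU(3) Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We study the anomalous dimension $\gamma_{IR}$ of the fermion bilinear and the
slope $\beta'_{IR}$ of the beta function at the infrared zero of an SU(3) gauge
theory with $N_f$ fermions. The scheme-independent series for $\gamma_{IR}$ in
$\Delta_f=33/2-N_f$ is known to $O(\Delta_f^4)$, and its next term requires the
six-loop beta function. We prove that the six-loop coefficient cancels in
$\gamma_{IR}+2\beta'_{IR}/\Delta_f$, and we calculate this quantity to
$O(\Delta_f^5)$ in closed form. We then prove that the new coefficient
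completes the set of scheme invariants of the five-loop $\beta$ and $\gamma_m$.
The proof yields a scheme in which the five-loop beta function has a real
infrared zero for all $9 \le N_f \le 16$. Both theorems hold for a general
gauge group, fermion representation, and loop order.

\end{abstract}

\pacs{11.15.-q,11.10.Hi,11.15.Bt}

\maketitle

An asymptotically free gauge theory with sufficiently many massless fermions
flows from the ultraviolet to an infrared (IR) fixed point of the
renormalization group (RG) \cite{bz}. Two basic properties of this fixed point
are the anomalous dimension of $\bar\psi\psi$ and the slope of the beta
function. We consider a vectorial theory with a simple gauge group and $N_f$
Dirac fermions in a representation $R$, with the usual group invariants $C_A$,
$C_f$, and $T_f$. Our main application is to SU(3) with fermions in the
fundamental representation, where $C_A=3$, $C_f=4/3$, and $T_f=1/2$.

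With $a=\alpha/(4\pi)$, the functions $\beta=d\alpha/d\ln\mu$ and
$\gamma_m=-d\ln m/d\ln\mu$ have the expansions
\beq
\beta=-2\alpha a P , \quad
P=\sum_{\ell \ge 1} b_\ell\, a^{\ell-1} , \quad
\gamma_m=\sum_{\ell \ge 1} c_\ell\, a^\ell .
\label{rg}
\eeq
The $\ell$-loop coefficients $b_\ell$ and $c_\ell$ are polynomials in $N_f$,
which we treat as a real variable. The coefficients $b_1$, $b_2$, and
$c_1=6C_f$ are scheme-independent, and $b_1$ and $b_2$ are linear in $N_f$.
Asymptotic freedom requires $N_f<N_u=11C_A/(4T_f)$. We set $\Delta_f=N_u-N_f$,
so that $b_1=4T_f\Delta_f/3$. In the $\msb$ scheme the $b_\ell$ \cite{b5,b5g}
and $c_\ell$ \cite{c5,c5g} are known for $\ell \le 5$. We denote the values of
$\gamma_m$ and $d\beta/d\alpha$ at the IR zero of $\beta$ by $\gamma_{IR}$ and
$\beta'_{IR}$. The scaling dimension of $\bar\psi\psi$ is $3-\gamma_{IR}$.

The five-loop IR zero for SU(3) was first studied by Ryttov and Shrock
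\cite{rs5}. They found that in the $\msb$ scheme it is complex for
$9 \le N_f \le 12$, and they used Pad\'e approximants to evaluate $\gamma_{IR}$
down to $N_f=11$. The zero survives to lower $N_f$ in the minimal momentum
subtraction scheme \cite{gmrs}. Such scheme dependence is avoided by the
expansions
\beq
\gamma_{IR}=\sum_{j \ge 1}\kappa_j\Delta_f^j , \qquad
\beta'_{IR}=\sum_{j \ge 2}d_j\Delta_f^j ,
\label{series}
\eeq
whose coefficients are scheme-independent \cite{bz,grunberg92,gk,tr2016}. The
five-loop results have been used to obtain $\kappa_j$ for $j \le 4$ and $d_j$
for $j \le 5$ \cite{stevenson,rsk4,rsgen}, and these series have been resummed
by Pad\'e \cite{rspade} and Borel \cite{ds} methods. They have not been
extended, because $\kappa_5$ and $d_6$ both involve $b_6$. This coefficient is
now known in QED \cite{qed6}, but for a non-Abelian theory only partial results
and estimates exist \cite{nopi,apap}. In particular, none of the known
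$\kappa_j$ or $d_j$ contains the five-loop coefficient $c_5$.

In this paper we go one order further. We show that
\beq
\Sigma_{IR} \equiv \gamma_{IR}+\frac{C_f}{b_1}\,\beta'_{IR}
=\sum_{j \ge 1}\sigma_j\Delta_f^j
\label{sigma}
\eeq
is fixed through $O(\Delta_f^5)$ by the five-loop RG functions, and we
calculate $\sigma_5$. For SU(3),
$\Sigma_{IR}=\gamma_{IR}+2\beta'_{IR}/\Delta_f$. To our knowledge, this is the
first complete scheme-independent result involving $\gamma_{IR}$ at this order.
We do not obtain $\kappa_5$ separately for this theory. Indeed, we prove that
the five-loop $\beta$ and $\gamma_m$ cannot determine it, since $\sigma_5$ is
the only invariant of these functions that remained to be found. All statements
to arbitrary order refer to formal power series.

We begin by expanding the coefficients about $N_f=N_u$:
\beq
b_\ell=\sum_{r \ge 0} b_{\ell r}\, b_1^r , \qquad
c_\ell=c_1\sum_{r \ge 0} e_{\ell r}\, b_1^r .
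\label{taylor}
\eeq
Let $L=-b_{20}=C_A(7C_A+11C_f)$ and $\eps=b_1/L$. For SU(3), $L=107$ and
$\eps=2\Delta_f/321$. We rewrite Eq.~(\ref{series}) as
\beq
\frac{\gamma_{IR}}{c_1}=\sum_{j \ge 1}k_j\eps^j , \qquad
\frac{\beta'_{IR}}{2b_1}=\sum_{j \ge 1}w_j\eps^j ,
\label{kw}
\eeq
so that $k_j \propto \kappa_j$ and $w_j \propto d_{j+1}$.

It is convenient to solve the equation $P=0$ for $b_1$ rather than for $a$.
Since $\partial P/\partial b_1=1$ at $a=0$, there is a unique solution
$b_1=\sum_{j \ge 1}B_ja^j$, with $B_1=L$. On this curve of fixed points we
define
\begin{align}
E(a) &= \eps=\sum_{j \ge 1}y_ja^j , \qquad y_j=B_j/L , \nonumber\\
G(a) &= \frac{\gamma_m}{c_1}=\sum_{j \ge 1}g_ja^j , \nonumber\\
H(a) &= a\,\frac{\partial P}{\partial b_1}=\sum_{j \ge 1}h_ja^j ,
\label{egh}
\end{align}
where $y_1=g_1=h_1=1$. At the zero,
$\beta'_{IR}=-2a^2\,\partial P/\partial a$. Differentiating $P=0$ along the
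curve gives $\partial P/\partial a=-LE'\,\partial P/\partial b_1$, and hence
\beq
\frac{\gamma_{IR}}{c_1}=G(a) , \qquad
\frac{\beta'_{IR}}{2b_1}=H(a)\,\frac{aE'(a)}{E(a)} ,
\label{param}
\eeq
with $a$ determined by $E(a)=\eps$. In particular, $k_1=w_1=1$.

{\it Theorem 1. For $n \ge 3$, the combination
\beq
s_n=k_n+\frac{w_n}{n-2}
\label{sn}
\eeq
depends only on the $b_\ell$ and $c_\ell$ with $\ell \le n$. The only
dependence of $k_n$ and $w_n$ on higher-loop coefficients is through the
respective terms $b_{n+1,0}/L$ and $-(n-2)b_{n+1,0}/L$.}

To prove this, we observe that Eq.~(\ref{param}) to $O(\eps^n)$ involves $E$,
$G$, and $H$ only to $O(a^n)$. The coefficient of $a^j$ in $P=0$ shows that
$B_j$ equals $-b_{j+1,0}$ plus terms built from the $b_\ell$ with $\ell \le j$.
The one-loop terms of $G$ and $H$ are independent of $b_1$. Therefore $G$ and
$H$ to $O(a^n)$ involve only coefficients with $\ell \le n$ and the $B_j$ with
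$j \le n-2$. The sole effect of the higher-loop coefficients is thus a shift
$y_n \to y_n+\delta$, with $\delta=-b_{n+1,0}/L$.

To the order required, this shift changes $a$ by $-\delta\eps^n$ at fixed
$\eps$. It therefore changes each of $G$ and $H$ by $-\delta\eps^n$, while it
changes $aE'/E=1+O(a)$ by $(n-1)\delta\eps^{n-1}$. From Eq.~(\ref{param}),
\beq
k_n \to k_n-\delta , \qquad w_n \to w_n+(n-2)\delta ,
\eeq
and $s_n$ is unchanged. This proves the theorem.

Since $c_1=6C_f$, Eq.~(\ref{sigma}) reads
$\Sigma_{IR}=c_1\sum_j(k_j+w_j/3)\eps^j$. Its fifth-order term is
$c_1s_5\eps^5$, which by Theorem 1 is a five-loop quantity.

We next calculate $s_5$. Changing variables from $\eps$ to $a$ in the residues
that extract the coefficients in Eq.~(\ref{kw}), we have
\beq
k_n=\frac{1}{n}\,\underset{a=0}{\rm Res}\,\frac{G'}{E^n} , \qquad
w_n=\underset{a=0}{\rm Res}\,\frac{aH(E')^2}{E^{n+2}} .
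\eeq
These give $k_2=g_2-y_2$, $w_2=h_2$, and
\begin{align}
k_3 &= g_3-2g_2y_2+2y_2^2-y_3 , \nonumber\\
w_3 &= h_3-h_2y_2-y_2^2+y_3 , \nonumber\\
k_4 &= g_4-3g_3y_2+g_2(5y_2^2-2y_3) \nonumber\\
    &\quad -5y_2^3+5y_2y_3-y_4 , \nonumber\\
w_4 &= h_4-2h_3y_2+h_2y_2^2+4y_2^3-6y_2y_3+2y_4 ,
\label{low}
\end{align}
and, at the next order,
\begin{align}
k_5 &= g_5-4g_4y_2+3g_3(3y_2^2-y_3) \nonumber\\
    &\quad -2g_2(7y_2^3-6y_2y_3+y_4)+14y_2^4 \nonumber\\
    &\quad -21y_2^2y_3+3y_3^2+6y_2y_4-y_5 , \label{k5}\\
w_5 &= h_5-3h_4y_2+h_3(4y_2^2-y_3) \nonumber\\
    &\quad +h_2(y_4-2y_2y_3)-14y_2^4 \nonumber\\
    &\quad +28y_2^2y_3-5y_3^2-12y_2y_4+3y_5 . \label{w5}
\end{align}
The six-loop quantity $y_5$ cancels in $3k_5+w_5$. For any gauge group and
representation we obtain
\begin{align}
3s_5 &= (3g_5+h_5)-3(4g_4+h_4)y_2 \nonumber\\
     &\quad +(27g_3+4h_3)y_2^2-(9g_3+h_3)y_3 \nonumber\\
     &\quad -42g_2y_2^3+(36g_2-2h_2)y_2y_3 \nonumber\\
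     &\quad +(h_2-6g_2)y_4+28y_2^4-35y_2^2y_3 \nonumber\\
     &\quad +4y_3^2+6y_2y_4 .
\label{s5}
\end{align}

In the $\msb$ scheme, $b_\ell$ and $c_\ell$ have degree $\ell-1$ in $N_f$ for
$\ell \ge 2$. Substituting Eq.~(\ref{taylor}) in $P=0$ then gives
\begin{align}
-B_2 &= b_{30}+b_{21}L , \nonumber\\
-B_3 &= b_{40}+b_{31}L+b_{21}B_2 , \nonumber\\
-B_4 &= b_{50}+b_{41}L+b_{32}L^2+b_{31}B_2+b_{21}B_3 , \nonumber\\
-B_5 &= b_{60}+b_{51}L+b_{42}L^2+(b_{41}+2b_{32}L)B_2 \nonumber\\
     &\quad +b_{31}B_3+b_{21}B_4 .
\label{bj}
\end{align}
Similarly, Eq.~(\ref{egh}) gives $g_2=e_{20}$, $h_2=b_{21}$, $h_3=b_{31}$, and
\begin{align}
g_3 &= e_{30}+e_{21}L , \nonumber\\
g_4 &= e_{40}+e_{31}L+e_{21}B_2 , \nonumber\\
g_5 &= e_{50}+e_{41}L+e_{32}L^2+e_{31}B_2+e_{21}B_3 , \nonumber\\
h_4 &= b_{41}+2b_{32}L , \nonumber\\
h_5 &= b_{51}+2b_{42}L+2b_{32}B_2 .
\label{gh}
\end{align}
We list the inputs from \cite{b5,b5g,c5,c5g} and these derived quantities in
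Table~\ref{inputs}.

\begin{table*}
\caption{\footnotesize{The $\msb$ coefficients in Eq.~(\ref{taylor}) and the
derived quantities in Eqs.~(\ref{bj}) and (\ref{gh}), for fermions in the
fundamental representation. The columns give the coefficients of $1$,
$\zeta_3$, $\zeta_4$, and $\zeta_5$, where $\zeta_s$ is the Riemann zeta
function. Blank entries vanish. In addition, $e_{50}$ and $g_5$ each contain
$106480\zeta_3^2-(1573880/9)\zeta_7$ for SU(3) and
$968\zeta_3^2-(6160/3)\zeta_7$ in the Veneziano limit, where $a$ stands for
$N_ca$.}}
\begin{center}
\scriptsize
\begin{tabular}{|c|c|c|c|c||c|c|c|c|} \hline\hline
 & \multicolumn{4}{c||}{SU(3): $L=107$, $c_1=8$}
 & \multicolumn{4}{c|}{Veneziano limit: $L=25/2$, $c_1=3$} \\ \hline
 & $1$ & $\zeta_3$ & $\zeta_4$ & $\zeta_5$
 & $1$ & $\zeta_3$ & $\zeta_4$ & $\zeta_5$ \\ \hline
$b_{21}$ & $19$ & & & & $13/2$ & & & \\
$b_{30}$ & $-37117/24$ & & & & $-701/12$ & & & \\
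$b_{31}$ & $243/2$ & & & & $53/4$ & & & \\
$b_{32}$ & $325/24$ & & & & $14/3$ & & & \\
$b_{40}$ & $53981/9$ & $21340$ & & & $14731/144$ & $275$ & & \\
$b_{41}$ & $-1544327/216$ & $-32342/9$ & & & $-123473/432$ & $-452/3$ & & \\
$b_{42}$ & $2587/3$ & $1618/9$ & & & $10799/108$ & $21$ & & \\
$b_{50}$ & $1081830511/1296$ & $17251949/27$ & & $-1533400/3$
         & $478591/128$ & $35831/12$ & & $-2200$ \\
$b_{51}$ & $-1452057293/5184$ & $-4489165/108$ & $-48015/2$ & $856625/9$
         & $-3145615/864$ & $-30169/48$ & $-2475/8$ & $8395/6$ \\ \hline
$e_{20}$ & $23/3$ & & & & $31/12$ & & & \\
$e_{21}$ & $5/6$ & & & & $5/6$ & & & \\
$e_{30}$ & $-2591/18$ & $-220$ & & & $-641/36$ & $-22$ & & \\
$e_{31}$ & $313/6$ & $20$ & & & $649/36$ & $6$ & & \\
$e_{32}$ & $-35/36$ & & & & $-35/36$ & & & \\
$e_{40}$ & $-1130089/162$ & $-153982/27$ & & $18700/3$
         & $-472825/1728$ & $-1201/6$ & & $220$ \\
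$e_{41}$ & $153947/108$ & $-1204/3$ & $330$ & $-2300/3$
         & $11735/72$ & $-85/2$ & $33$ & $-80$ \\
$e_{50}$ & $-1534271845/15552$ & $61321777/486$ & $-54615/2$ & $42137005/243$
         & $-20555/18$ & $234773/144$ & $-2475/8$ & $4185/2$ \\ \hline
$B_2$ & $-11675/24$ & & & & $-137/6$ & & & \\
$B_3$ & $-702409/72$ & $-21340$ & & & $-17209/144$ & $-275$ & & \\
$B_4$ & $12760513/648$ & $4077253/27$ & & $1533400/3$
      & $635531/3456$ & $8219/12$ & & $2200$ \\
$g_3$ & $-493/9$ & $-220$ & & & $-133/18$ & $-22$ & & \\
$g_4$ & $-2332031/1296$ & $-96202/27$ & & $18700/3$
      & $-116305/1728$ & $-751/6$ & & $220$ \\
$g_5$ & $143539331/15552$ & $13540283/243$ & $16005/2$ & $22202905/243$
      & $200663/864$ & $105545/144$ & $825/8$ & $2185/2$ \\
$h_4$ & $-918377/216$ & $-32342/9$ & & & $-73073/432$ & $-452/3$ & & \\
$h_5$ & $-563704139/5184$ & $-334141/108$ & $-48015/2$ & $856625/9$
      & $-389981/288$ & $-4969/48$ & $-2475/8$ & $8395/6$ \\
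\hline\hline
\end{tabular}
\end{center}
\label{inputs}
\end{table*}

Inserting the SU(3) entries in Eq.~(\ref{s5}), we find
\begin{align}
3s_5 &= -\frac{668764577582906107}{2^{10}\cdot 3^4\cdot 107^4}
        -\frac{22048444757707}{2^3\cdot 3^4\cdot 107^3}\,\zeta_3 \nonumber\\
     &\quad +\frac{957758560}{107^2}\,\zeta_3^2
        +\frac{417384103270}{3^4\cdot 107^2}\,\zeta_5 \nonumber\\
     &\quad -\frac{1573880}{3}\,\zeta_7 \ = \ -36335.8 .
\label{s5su3}
\end{align}
With $\sigma_5=8(2/321)^5s_5$, our main result is
\begin{align}
\gamma_{IR}+\frac{2\beta'_{IR}}{\Delta_f}
 &= \frac{64}{963}\,\Delta_f+(5.7597\times 10^{-3})\Delta_f^2 \nonumber\\
 &\quad +(1.4479\times 10^{-4})\Delta_f^3 \nonumber\\
 &\quad +(2.5502\times 10^{-5})\Delta_f^4 \nonumber\\
 &\quad -(9.0976\times 10^{-7})\Delta_f^5+O(\Delta_f^6) .
\label{main}
\end{align}
The first four terms follow from the known $\kappa_j$ and $d_j$, and the fifth
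is new. Equations (\ref{k5}) and (\ref{bj}) also give
\beq
\kappa_5=8.250\times 10^{-6}+(7.020\times 10^{-13})\,b_{60} ,
\eeq
where $b_{60}$ is the $\msb$ value of $b_6$ at $N_f=33/2$. Once this number is
known, $d_6=(\sigma_5-\kappa_5)/2$ follows as well.

There are two useful checks. First, Eq.~(\ref{low}) gives
$\kappa_3=2.3747\times 10^{-4}$, $\kappa_4=3.6789\times 10^{-5}$,
$d_4=-4.6342\times 10^{-5}$, and $d_5=-5.6435\times 10^{-6}$, in agreement with
\cite{rsk4,rsgen}. Second, even zeta values are expected to drop out of such
physical quantities at this order \cite{nopi}. The $\zeta_6$ terms of $c_5$
cancel in $e_{50}$. The coefficient of $\zeta_4$ in Eq.~(\ref{s5}) receives
contributions from $c_5$, $c_4$, and $b_5$, and equals
\beq
3\Big(-\frac{54615}{2}+107\cdot 330\Big)-\frac{48015}{2}=0 .
\eeq
This cancellation was not imposed, and it tests the relative weight of $g_5$
and $h_5$.

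We list the partial sums of Eq.~(\ref{main}) in Table~\ref{sigma_values}. The
new term is $0.4\%$ of the sum for $N_f=12$ and $2.3\%$ for $N_f=9$. For
comparison, the last known term in the series for $\gamma_{IR}$ is $4.5\%$ and
$14\%$ of the respective sums. The small size of $\sigma_5$ results from a
strong cancellation. To the nearest integer, the eleven terms of
Eq.~(\ref{s5}) are, in the order written, $431664$, $-96112$, $-168107$,
$-910528$, $30258$, $358056$, $-184514$, $11962$, $239389$, $438011$, and
$-186414$. A small last term does not, of course, bound the remainder.

\begin{table}
\caption{\footnotesize{Values of $\Sigma_{IR}$ for SU(3), summed through order
$\Delta_f^p$ for $p=3,4,5$, and the new fifth-order term.}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline\hline
$N_f$ & $p=3$ & $p=4$ & $p=5$ & $\sigma_5\Delta_f^5$ \\ \hline
9  & 0.8835 & 0.9642 & 0.9426 & $-2.2\times 10^{-2}$ \\
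10 & 0.7151 & 0.7606 & 0.7501 & $-1.1\times 10^{-2}$ \\
11 & 0.5638 & 0.5872 & 0.5826 & $-4.6\times 10^{-3}$ \\
12 & 0.4289 & 0.4394 & 0.4377 & $-1.7\times 10^{-3}$ \\
13 & 0.3094 & 0.3132 & 0.3127 & $-4.8\times 10^{-4}$ \\
14 & 0.2044 & 0.2054 & 0.2053 & $-8.9\times 10^{-5}$ \\
15 & 0.1131 & 0.1133 & 0.1133 & $-6.9\times 10^{-6}$ \\
16 & 0.0347 & 0.0347 & 0.0347 & $-2.8\times 10^{-8}$ \\
\hline\hline
\end{tabular}
\end{center}
\label{sigma_values}
\end{table}

A similar cancellation occurs for SU($N_c$) in the Veneziano limit
$N_c \to \infty$ with $\Delta_r=11/2-N_f/N_c$ fixed. Here $\eps=4\Delta_r/75$.
The even zeta values again cancel, and Table~\ref{inputs} gives
\begin{align}
3s_5 &= -\frac{112252225757}{225000000}-\frac{73643}{500}\,\zeta_3
        +484\,\zeta_3^2 \nonumber\\
     &\quad +\frac{448958}{75}\,\zeta_5-6160\,\zeta_7 \ = \ 19.135 .
\end{align}
Hence, in this limit,
\begin{align}
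\gamma_{IR}+\frac{3\beta'_{IR}}{4\Delta_r}
 &= \frac{16}{75}\,\Delta_r+(5.612\times 10^{-2})\Delta_r^2 \nonumber\\
 &\quad +(6.164\times 10^{-3})\Delta_r^3 \nonumber\\
 &\quad +(2.249\times 10^{-3})\Delta_r^4 \nonumber\\
 &\quad +(8.257\times 10^{-6})\Delta_r^5+O(\Delta_r^6) .
\end{align}

We now show that the five-loop functions contain no further invariant. By a
scheme transformation we mean
\beq
\tilde a=a+\sum_{j \ge 2}t_ja^j , \qquad
\tilde m=m\exp\Big(\sum_{j \ge 1}v_ja^j\Big) ,
\label{st}
\eeq
where the $t_j$ and $v_j$ are polynomials in $N_f$. The restriction to
polynomials keeps the $b_\ell$ and $c_\ell$ polynomial and excludes poles at
$b_1=0$. These transformations form a group, which acts as
\beq
\tilde a^2\tilde P=\frac{\partial\tilde a}{\partial a}\,a^2P , \qquad
\tilde\gamma_m=\gamma_m+2P\sum_{j \ge 1}jv_ja^{j+1} .
\label{action}
\eeq
By Eq.~(\ref{action}), the coefficients with $\ell \le n$ transform among
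themselves. Evaluating Eq.~(\ref{action}) and the derivative of its first
relation at $P=0$ gives the familiar invariance of $\gamma_{IR}$ and
$\beta'_{IR}$, and thus of all the $k_j$ and $w_j$.

{\it Theorem 2. Let $n \ge 3$. Two sets of $n$-loop functions $\beta$ and
$\gamma_m$ with the same $b_1$, $b_2$, and $c_1$ are related through $n$ loops
by a transformation (\ref{st}) if and only if they give the same values of the
$2n-4$ numbers
\beq
k_2,\ldots,k_{n-1} ; \quad w_3,\ldots,w_{n-1} ; \quad s_n .
\label{inv}
\eeq
These numbers are independent.}

The necessity follows from Theorem 1. We extend the first set arbitrarily to
all orders and transform it, which produces an extension of the second set. The
two extensions have the same $k_j$ and $w_j$, and the numbers (\ref{inv}) do
not depend on the choice of extension.

For the sufficiency, we first bring any all-order pair $\beta,\gamma_m$ to a
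normal form. This takes three steps, after each of which we drop the tildes.

(i) We take $\tilde a=E(a)$. The series $P$ vanishes at $\eps=E(a)$, and each
difference $b_\ell(\eps)-b_\ell(E(a))$ is divisible by $\eps-E(a)$. In the new
coupling, therefore,
\beq
P=L(\eps-a)\,U , \qquad U=1+\sum_{j \ge 1}U_j(\eps)\,a^j ,
\label{factor}
\eeq
with polynomials $U_j$. The invariance of $b_2$ implies that $U_1=b_{21}$, a
constant.

(ii) For $j \ge 2$ and a polynomial $q(\eps)$, we take
$\tilde a=a+(\eps-a)qa^{j+1}$. Then $\eps-\tilde a=(\eps-a)(1-qa^{j+1})$, so the
form (\ref{factor}) is preserved, with
\beq
\tilde U=\frac{a^2}{\tilde a^2}\,\frac{\partial\tilde a}{\partial a}\,
\frac{U}{1-qa^{j+1}} .
\eeq
This leaves the $U_i$ with $i<j$ unchanged and adds $(j-1)\eps q$ to $U_j$.
Since $U_j(\eps)-U_j(0)$ is divisible by $\eps$, we can choose $q$ to make $U_j$
constant. Doing so for $j=2,3,\ldots$ makes $U$ independent of $\eps$.

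(iii) The rescaling $\tilde m=m\exp(v_ja^j)$ leaves $\beta$ and
$c_1,\ldots,c_j$ unchanged and adds $2jL\eps v_j$ to $c_{j+1}$. Taking
$j=1,2,\ldots$ in turn, we make every $c_\ell$ independent of $\eps$.

The IR zero is now at $a=\eps$, where $\beta'_{IR}=2b_1\eps\,U(\eps)$.
Comparison with Eq.~(\ref{kw}) identifies the remaining constants, so that, with
$w_0=0$,
\beq
b_\ell=L(\eps\,w_\ell-w_{\ell-1}) , \qquad c_\ell=c_1k_\ell .
\label{normal}
\eeq

Given only $n$-loop functions, we append a constant $b_{n+1}$ chosen to make
$w_n=0$. This is possible by Theorem 1, and it gives $k_n=s_n$. Steps (i)--(iii)
then provide a transformation of the given $n$-loop functions to the form
(\ref{normal}) for $\ell \le n$, with
\beq
w_n \to 0 , \qquad k_n \to s_n .
\label{choice}
\eeq
This form depends only on $b_1$, $b_2$, $c_1$, and the numbers (\ref{inv}). Two
sets that share these can thus be transformed to the same form, and hence into
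each other. Finally, the same form realizes any prescribed values of the numbers
(\ref{inv}), so they are independent. This completes the proof.

At five loops there are therefore exactly six invariants besides $b_1$, $b_2$,
and $c_1$. They are the five known coefficients $\kappa_2$, $\kappa_3$,
$\kappa_4$, $d_4$, and $d_5$, together with $\sigma_5$.

The normal form also gives a five-loop IR zero throughout the range in which the
$\msb$ zero of \cite{rs5} is complex. A beta function that is linear in $N_f$
and has a built-in fixed point was proposed as an approximation by Grunberg
\cite{grunberg01}. Here such a form is reached by an exact change of scheme, for
$\beta$ and $\gamma_m$ together. We call the five-loop scheme defined by
Eqs.~(\ref{normal}) and (\ref{choice}) the N scheme. For SU(3) it has
\begin{align}
\beta_{5\ell} &= -214\,\alpha\,a\,(\eps-a)\,U(a) , \nonumber\\
U(a) &= 1+19a-143.701a^2-2808.73a^3 , \nonumber\\
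\gamma_{m,5\ell} &= 8\,(a+12.2130a^2+122.731a^3 \nonumber\\
 &\qquad +3051.63a^4-12111.9a^5) .
\label{nscheme}
\end{align}
For $N_f \ge 9$ we have $\eps \le 5/107$. The cubic $U$ is concave for
$a \ge 0$, with $U(0)=1$ and $U(5/107)=1.29$, so it is positive between these
points. For all $9 \le N_f \le 16$, the smallest positive zero of
$\beta_{5\ell}$ is therefore simple and IR-attractive, and it lies at
\beq
\alpha_{IR,5\ell}=\frac{8\pi\Delta_f}{321} .
\eeq
At this zero,
\beq
\gamma_{IR,5\ell}=\sum_{j=1}^4\kappa_j\Delta_f^j+\sigma_5\Delta_f^5 , \quad
\beta'_{IR,5\ell}=\sum_{j=2}^5d_j\Delta_f^j .
\label{nvalues}
\eeq
We list these values, which require no Pad\'e approximant, in
Table~\ref{n_values}.

A scheme transformation used away from the origin should be invertible there
\cite{sch}. Solving Eq.~(\ref{action}) with $\tilde a$ the $\msb$ coupling and
$a$ the N-scheme coupling, we find $t_2=4.546$ and
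\begin{align}
t_3 &= 372.3+1449\eps , \nonumber\\
t_4 &= -290.8+10^4\,(7.75\eps-2.90\eps^2) , \nonumber\\
t_5 &= 10^4\,(7.89+269\eps+770\eps^2-381\eps^3) .
\end{align}
For $0 \le \eps \le 5/107$ these satisfy $t_3>372$, $t_4>-291$, and
$t_5>7.8\times 10^4$. Hence $3t_3+4t_4a+5t_5a^2>0$, and the quintic map has
$\partial\tilde a/\partial a \ge 1$ for all $a \ge 0$. It is not close to the
identity at the lower values of $N_f$, however: at the zero, $\tilde a/a$ is
$1.6$ for $N_f=12$ and $3.6$ for $N_f=9$. As in any scheme, a zero of the
truncated beta function does not establish that the theory is conformal at a
given $N_f$.

\begin{table}
\caption{\footnotesize{Five-loop SU(3) values in the N scheme, compared with the
five-loop $\msb$ values of \cite{rs5} and the $O(\Delta_f^4)$ values of
\cite{rsk4}. The $\msb$ values of $\gamma_{IR}$ for $N_f \le 13$ rely on Pad\'e
approximants. A dash indicates that \cite{rs5} gives no physical value.}}
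\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline\hline
 & \multicolumn{2}{c|}{$\alpha_{IR}$} & \multicolumn{3}{c|}{$\gamma_{IR}$}
 & $\beta'_{IR}$ \\ \hline
$N_f$ & $\msb$ & N & $\msb$ & $O(\Delta_f^4)$ & N & N \\ \hline
9  & $-$    & 0.587  & $-$    & 0.804  & 0.782  & 0.602 \\
10 & $-$    & 0.509  & $-$    & 0.615  & 0.605  & 0.473 \\
11 & $-$    & 0.431  & 0.294  & 0.462  & 0.457  & 0.344 \\
12 & $-$    & 0.352  & 0.255  & 0.338  & 0.336  & 0.228 \\
13 & 0.406  & 0.274  & 0.239  & 0.237  & 0.236  & 0.134 \\
14 & 0.233  & 0.196  & 0.154  & 0.153  & 0.153  & 0.0649 \\
15 & 0.127  & 0.117  & 0.0843 & 0.0843 & 0.0843 & 0.0217 \\
16 & 0.0398 & 0.0391 & 0.0259 & 0.0259 & 0.0259 & 0.00220 \\
\hline\hline
\end{tabular}
\end{center}
\label{n_values}
\end{table}

Unlike Eq.~(\ref{main}), the separate values (\ref{nvalues}) depend on the
choice (\ref{choice}). The full series for $\gamma_{IR}$ differs from
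$\gamma_{IR,5\ell}$ by $-2d_6\Delta_f^5+O(\Delta_f^6)$. There is one formal
limit in which the corresponding difference can already be calculated. We scale
the highest weight of $R$ to infinity, holding the gauge group, $T_fN_f$, and
$x=C_fa$ fixed. Each generator on a fermion line then scales as $C_f^{1/2}$, and
a closed fermion loop with $p$ vertices scales as $T_fN_fC_f^{p/2-1}$. Gluon and
ghost interactions and additional fermion loops are thus suppressed. Apart from
the one-loop term $11C_A/3$, only the diagrams of quenched QED survive, so that
$P=11C_A/3-(4/3)T_fN_f\,f(x)$, with
\beq
f=1+3x-\frac{3}{2}x^2-\frac{69}{2}x^3+f_4x^4+f_5x^5+\ldots
\eeq
Here $f_4=4157/8+96\zeta_3$ \cite{b5g}. The term linear in $N_f$ in the six-loop
QED result \cite{qed6} gives $f_5=-39239/8+4416\zeta_3-9600\zeta_5$.

Absorbing $C_f$ into $a$ and $\eps$, we have $E=(1-1/f)/3$ and $H=xf$. Thus
$y_2=-7/2$, $y_3=1/2$, $y_4=111/4+f_4/3$, and $y_5=-813/4-2f_4+f_5/3$. From
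\cite{c5g}, $g_2=1/2$, $g_3=43/2$, $g_4=-1261/24-112\zeta_3$, and
$g_5=(50995+6784\zeta_3+16640\zeta_5)/24$. Equation (\ref{k5}) then gives the
fifth-order coefficient of $\gamma_{IR}$ itself in this limit,
\beq
k_5=\frac{13339-9808\zeta_3+11680\zeta_5}{3}=4553.5 ,
\eeq
while Eq.~(\ref{s5}) gives $s_5=2914.5$. The N scheme here reproduces the sign
and about two thirds of the true coefficient. The fifth-order term of
$\gamma_{IR,5\ell}$ should accordingly be regarded as an estimate, whereas that
of $\Sigma_{IR}$ is exact.

Finally, we compare with lattice measurements for SU(3). For $N_f=12$,
Eq.~(\ref{main}) truncated at fifth order reads
\beq
\gamma_{IR}+\frac{4}{9}\,\beta'_{IR}=0.438 .
\label{nf12}
\eeq
The measured slopes $\beta'_{IR}=0.26(2)$ \cite{hs} and $0.199(32)$ \cite{hp}
then give $\gamma_{IR}=0.322(9)$ and $0.349(14)$, respectively. The quoted
errors are those of the lattice input and do not include truncation. The value
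$\gamma_{IR}=0.255$ of \cite{rs5} would instead require $\beta'_{IR}=0.41$. The
direct measurement $\gamma_{IR}=0.235(46)$ \cite{lombardo}, combined with
\cite{hs}, gives $0.35(5)$ for the left side of Eq.~(\ref{nf12}). This is about
two standard deviations below the right side, and no value of $b_6$ can change
the difference at this order. If it persists, it must come from terms of
$O(\Delta_f^6)$ and higher or from nonperturbative effects. For $N_f=10$, our
value $\gamma_{IR,5\ell}=0.605$ is consistent with the measurement
$\gamma_{IR} \simeq 0.6$ \cite{nf10}.

To summarize, we have shown that $\gamma_{IR}+C_f\beta'_{IR}/b_1$ is determined
to $O(\Delta_f^5)$ by the five-loop RG functions, one order beyond either of its
two terms. We have calculated the new coefficient in closed form for SU(3) and
in the Veneziano limit, and we have proved that it completes the
scheme-independent content of the five-loop $\beta$ and $\gamma_m$. We have also
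obtained a real five-loop IR zero, with the corresponding value of $\gamma_m$,
for each $N_f$ from 9 to 16.

\end{document}
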